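\documentclass[aps,prd,nofootinbib]{revtex4}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\del{\partial}
\newcommand\al{\alpha}
\newcommand\M{{\cal M}}
\newcommand\V{{\cal V}}
\newcommand\Ord{{\cal O}}

\begin{document}

\title{Strong coupling from the lapse in Ho\v rava gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ``healthy'' extension of Ho\v rava gravity is strongly coupled if Lorentz violation occurs at the Planck scale. The accepted remedy is to lower the scale $M_*$ of the higher derivative terms. We show that this does not restore tree level unitarity. When two scalar gravitons with large momentum $k$ collide with a small, non-zero total momentum, exchange of the instantaneous lapse makes the wide angle transition probability grow like $k^4$. This happens for every stable $z=3$ potential, for every $M_*$, and for all values of the kinetic coupling $\lambda$ with at most one exception. We calculate the momentum at which unitarity is lost when $M_*$ is small, and find that $M_*$ drops out. For $\lambda$ close to one, and higher derivative coefficients of order one, it is of order $(\lambda-1)^{3/4}M_{pl}$. We also construct a decoupling limit that retains $z=3$ scaling. It gives a closed formula for the amplitude, containing both the known low energy strong coupling scale and the new effect.
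\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Ho\v rava's proposal for quantum gravity gives up Lorentz invariance in the hope of keeping perturbation theory~\cite{horava}. The action has two time derivatives and up to six spatial derivatives, which makes it power counting renormalisable without introducing ghosts. The reduced symmetry leaves an extra scalar in the spectrum, and in the original models this scalar is strongly coupled at very low energies~\cite{cnps,blas1}. Blas, Pujol\`as and Sibiryakov gave it a regular quadratic action by allowing the potential to depend on gradients of the lapse~\cite{blas2}. Their ``healthy'' extension is close to General Relativity at large distances when two parameters, $\al$ and $\lambda-1$, are small.

The scalar interactions still grow with energy~\cite{sotpap}. Kimpton and Padilla isolated them in a decoupling limit~\cite{kp} and found that a subluminal scalar becomes strongly coupled at the momentum
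\be \label{kpscale}
\Lambda_{sc}\sim M_{pl}\left[\frac{(\lambda-1)^3}{\al}\right]^{1/4}.
\ee
They assumed that the higher derivative terms are suppressed by the Planck mass. If these terms enter at a sufficiently low scale $M_*$, it has been argued that the theory stays weakly coupled, apart from possible Landau poles at exponentially high energies~\cite{blas3,blas4}. The argument of~\cite{blas3} uses power counting, together with tree level unitarity for a toy scalar at zero total momentum. This remedy was accepted in~\cite{kp}, and it is the basis of later bounds on the parameter space~\cite{gss} (see~\cite{review} for a review).

Does the remedy work in the gravity theory itself? Tree amplitudes have been computed in the projectable theory, and for head-on collisions they respect unitarity~\cite{rs}. However, neither that theory nor the toy scalar has a fluctuating lapse. In the healthy extension, part of the lapse propagator does not fall off with frequency~\cite{barv}. Work on this instantaneous piece has concentrated on the divergences it produces in loops~\cite{bellorin,blas5}. We will study its effect on trees. In doing so we follow Fujimori, Inami, Izumi and Kitamura, who showed for Lifshitz scalars that states with non-zero total momentum give additional unitarity constraints~\cite{fujimori}.

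In this paper we show that lowering $M_*$ does not restore tree level unitarity. The mechanism is simple. Two scalars with large momentum $k$ and small total momentum $P$ source the lapse with a strength $k^4P^2$. The other fields respond weakly to such a pair, but the lapse responds with its static propagator, however high the frequency. The amplitude therefore exceeds its power counting estimate by a factor of order $k^2/M_*^2$ when $P\sim M_*$. The main task is to prove that nothing cancels this term, given that the potential contains dozens of operators. We do this by finding its exact dependence on $\lambda$. For small $M_*$ and small $\lambda-1$, unitarity is then lost at
\be \label{intro}
\Lambda_N\sim(\lambda-1)^{3/4}M_{pl},
\ee
with a coefficient given in equation (\ref{small}). The scale (\ref{intro}) is familiar from the low energy limit of the projectable theory~\cite{blas4}. Here it appears far above $M_*$, where the higher derivative terms already dominate.

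We set up the general theory in section \ref{sec:gen} and find the source for the lapse in section \ref{sec:source}. Section \ref{sec:sc} contains the main result, which requires no decoupling limit and no expansion in $\al$ or $\lambda-1$. In section \ref{sec:dec} we check it in a limit where every diagram can be evaluated. We discuss its meaning and its limitations in section \ref{sec:conc}.

\section{The general theory} \label{sec:gen}

The fields are the lapse $N$, the shift $N^i$ and the spatial metric $\gamma_{ij}$, with action~\cite{blas2}
\be \label{action}
S=\frac{M_{pl}^2}{2}\int dt\,d^3x\,\sqrt\gamma N\left(K_{ij}K^{ij}-\lambda K^2-\V\right),\qquad K_{ij}=\frac{\dot\gamma_{ij}-D_iN_j-D_jN_i}{2N}.
\ee
The potential is
\be \label{pot}
\V=-R-\al\,a_ia^i+\frac{\V_4}{M_*^2}+\frac{\V_6}{M_*^4},\qquad a_i=D_i\log N .
\ee
Here $\V_4$ and $\V_6$ are arbitrary parity even polynomials in $R_{ij}$, $a_i$ and their spatial covariant derivatives, with four and six derivatives respectively. We make no assumption about the size of their coefficients.

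We expand about Minkowski space, fixing the spatial diffeomorphisms so that
\be
N=e^\phi,\qquad N^i=\del_iB+S_i,\qquad \gamma_{ij}=(1+2\psi)\delta_{ij}+h_{ij},
\ee
where $S_i$ is transverse and $h_{ij}$ is transverse and traceless. This fixes the gauge completely for modes of non-zero spatial momentum, which are the only ones we will need. Ghosts and the path integral measure do not contribute at tree level. The quadratic Lagrangian is
\begin{align}
\frac{2{\cal L}_2}{M_{pl}^2}={}&-3(3\lambda-1)\dot\psi^2+2(3\lambda-1)\dot\psi\,\del^2B-(\lambda-1)(\del^2B)^2\nonumber\\
&+k^2\left(A\phi^2+4b\,\phi\psi+2g\,\psi^2\right)+\frac12k^2S_i^2+\frac14\left(\dot h_{ij}^2-k^2\tau\,h_{ij}^2\right), \label{L2}
\end{align}
where $k^2=-\del^2$. The form factors $A$, $b$, $g$ and $\tau$ come from the potential, and are polynomials of degree at most two in $k^2/M_*^2$. The last three equal one at $k=0$, while
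\be
A(k)=\al+A_1\frac{k^2}{M_*^2}+A_2\frac{k^4}{M_*^4}.
\ee

It is convenient to define
\be
\mu=\frac{3\lambda-1}{\lambda-1},\qquad U(k)=k^2\left(\frac{2b^2}{A}-g\right).
\ee
The equations of motion for $B$ and $\phi$ are solved by
\be \label{constraints}
\del^2B=\mu\dot\psi,\qquad \phi=-\frac{2b}{A}\psi .
\ee
This leaves a single scalar with
\be \label{disp}
{\cal L}_2=M_{pl}^2\left(\mu\dot\psi^2-U\psi^2\right),\qquad \omega^2(k)=\frac{U(k)}{\mu},
\ee
in agreement with~\cite{blas2}. We will consider \emph{stable $z=3$ theories}, by which we mean that $\mu>0$ and $0<\al<2$, that $A$, $U$ and $\tau$ are positive for $k>0$, and that
\be \label{uv}
A\to A_2\frac{k^4}{M_*^4},\qquad U\to\nu\frac{k^6}{M_*^4},\qquad \tau\to\tau_2\frac{k^4}{M_*^4},\qquad A_2,\ \nu,\ \tau_2>0,
\ee
as $k\to\infty$. These are the theories in which the remedy of~\cite{blas3} is meant to operate. Notice that neither $U$ nor the ratio $\phi/\psi$ depends on $\lambda$.

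\section{Sourcing the lapse} \label{sec:source}

The variation of the cubic Lagrangian defines four sources, each quadratic in the fluctuations,
\be \label{sources}
\delta{\cal L}_3=-\frac{M_{pl}^2}{2}\left(\rho\,\delta\phi+\sigma\,\delta\psi+j_i\,\delta N^i+\sigma_{ij}\,\delta h_{ij}\right).
\ee
We only need $\rho$ in detail. The kinetic part of (\ref{action}) is proportional to $e^{-\phi}$, so
\be \label{rho}
\rho=K_{ij}K_{ij}-\lambda K^2+\rho^V,\qquad \rho^V=\left[\frac{\delta}{\delta\phi}\int d^3x\sqrt\gamma N\V\right]_{\rm quadratic},
\ee
with $K_{ij}$ evaluated to linear order.

Now take two on-shell scalar waves, $\psi=\sum_{a=1,2}\psi_a e^{-i\omega_at+i\vec k_a\cdot\vec x}$, with $\omega_a>0$. Let $\rho_{12}$ be the coefficient of the product of the two waves in $\rho$, and let $\vartheta$ be the angle between their momenta. By (\ref{constraints}), each wave has $K_{ij}=\dot\psi(\delta_{ij}-\mu\hat k_i\hat k_j)$. The kinetic part of (\ref{rho}) then involves the contraction
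\be
3-2\mu+\mu^2\cos^2\vartheta-\lambda(3-\mu)^2=2\mu-\mu^2\sin^2\vartheta,
\ee
where we have used $\lambda=(\mu-1)/(\mu-3)$. We multiply this by $-2\omega_1\omega_2$ and use (\ref{disp}) to obtain
\be \label{rho12}
\rho_{12}=2\mu\sqrt{U_1U_2}\,\sin^2\vartheta+\tilde\rho_{12},\qquad \tilde\rho_{12}=\rho^V_{12}-4\sqrt{U_1U_2},
\ee
where $U_a=U(k_a)$. This is exact. All the cubic vertices from the potential are contained in $\tilde\rho_{12}$, which has three useful properties. To state them we write
\be
\vec k_{1,2}=\frac12\vec P\pm\vec\ell,\qquad \vec\ell=\ell\,\hat n .
\ee

First, $\tilde\rho_{12}$ is independent of $\lambda$. The potential contains neither the shift nor time derivatives, so $\rho^V_{12}$ depends only on the spatial momenta and the ratios $\phi_a/\psi_a$.

Second, $\tilde\rho_{12}$ vanishes at $\vec P=0$. A constant shift of $\phi$ leaves $\V$ unchanged and rescales $N$. It follows that $\int d^3x\,\rho^V$ equals the quadratic part of $\int d^3x\sqrt\gamma N\V$, which is $\int d^3x\,2\psi U\psi$ on scalar waves. Hence $\rho^V_{12}=4U$ when the momenta are opposite.

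Third, $\tilde\rho_{12}$ has a regular expansion in even powers of $\vec P$. Indeed, $\rho_{12}^V$ is polynomial in the momenta and in the ratios $\phi_a/\psi_a$. Given (\ref{uv}), the quantity $M_*^4\tilde\rho_{12}/\ell^6$ is therefore analytic in $\vec P/\ell$ and $M_*^2/\ell^2$ near zero. Exchange of the two waves makes it even in $\vec\ell$. By rotational invariance it can only depend on $\vec P$ through $P^2$ and $(\vec P\cdot\hat n)^2$.

Let $\theta$ be the angle between $\hat n$ and $\vec P$. The three properties imply that, for $\ell\to\infty$ with $P$ fixed,
\be
\tilde\rho_{12}=2U(\ell)\frac{P^2}{\ell^2}\left[c_\perp\sin^2\theta+c_\parallel\cos^2\theta+\Ord(\ell^{-2})\right],
\ee
where the numbers $c_\perp$ and $c_\parallel$ are determined by $\V_6$ alone. Meanwhile, $\sin^2\vartheta=P^2\ell^2\sin^2\theta/k_1^2k_2^2$. The full source is thus
\be \label{r}
\rho_{12}=2U(\ell)\frac{P^2}{\ell^2}\left[r(\hat n)+\Ord(\ell^{-2})\right],\qquad r(\hat n)=(\mu+c_\perp)\sin^2\theta+c_\parallel\cos^2\theta .
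\ee
Denoting the average over directions by angle brackets, we have
\be \label{r2}
\langle r^2\rangle=\frac{8(\mu+c_\perp)^2+4(\mu+c_\perp)c_\parallel+3c_\parallel^2}{15}\ \geq\ \frac49(\mu+c_\perp)^2 .
\ee
The map from $\lambda$ to $\mu$ is one to one. So for any given potential, $r$ can vanish identically for at most one value of $\lambda$.

\section{Strong coupling} \label{sec:sc}

\subsection{The scattering amplitude}

Consider the scattering of two scalars, $\frac12\vec P\pm\ell\hat n\to\frac12\vec P\pm\ell'\hat n'$, with total energy $E=2\omega(k)$. We take $k\to\infty$ with $\vec P\neq0$ fixed, so that $\ell$ and $\ell'$ are both $k[1+\Ord(k^{-2})]$. We also keep $\hat n'$ a fixed angle away from $\pm\hat n$. This excludes small angle scattering, which is large in any theory with a long range force. The constants in our error estimates may depend on this angle, on $P/M_*$ and on the dimensionless couplings. They do not depend on $M_{pl}$, since the whole tree amplitude is proportional to $M_{pl}^{-2}$.

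The amplitude is the sum of a quartic vertex and of exchange diagrams in three channels. In Appendix \ref{sec:exchange} we show that the exchange of all the fields, with frequency $\Omega$ and momentum $q$, is described by
\be \label{exchange}
\frac{2{\cal L}_{ex}}{M_{pl}^2}=-\frac{|\rho|^2}{4q^2A(q)}+\frac{|j|^2}{4(\lambda-1)}-\frac{|j_i^T|^2}{2q^2}-\frac{|J|^2}{8[\mu\Omega^2-U(q)]}-\frac{|\sigma_{ij}^{TT}|^2}{\Omega^2-q^2\tau(q)} .
\ee
The superscripts denote the transverse and the transverse traceless parts, and
\be \label{J}
j=-\del^{-2}\del_ij_i,\qquad J=\sigma-\frac{2b}{A}\rho-\mu\,\del_tj .
\ee

To estimate these terms, give $\del_i$ weight one, $N^i$ weight two and $\del_t$ weight three. No term in the action has weight greater than six. On an external leg with $\psi=1$, equation (\ref{constraints}) gives $\phi=\Ord(1)$ and $N^i=\Ord(k^2)$. The quartic vertex is therefore $\Ord(k^6)$, and in every channel
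\be \label{est}
\rho,\ \sigma,\ \sigma_{ij}=\Ord(k^6),\qquad j_i=\Ord(k^4).
\ee

In the $t$ and $u$ channels, $q$ is of order $k$ and $\Omega=\Ord(k^2)$. By (\ref{uv}), the first, fourth and fifth denominators in (\ref{exchange}) are of order $k^6$. Since $j=\Ord(k^3)$ and $J=\Ord(k^6)$, all five terms are $\Ord(k^6)$.

In the $s$ channel, $q=P$ is fixed and $\Omega=E$ is of order $k^3$. Here we can improve the estimate for $j_i$. At $\vec P=0$ it is a vector built from $\vec\ell$ alone, and it is even in $\vec\ell$ because the particles are identical. It must then vanish. As $j_i/\ell^4$ is analytic in $\vec P/\ell$ and $M_*^2/\ell^2$, we have $j_i=\Ord(k^3P)$. The second and third terms in (\ref{exchange}) are consequently $\Ord(k^6)$. We also have $J=\Ord(k^6)$, so the fourth and fifth terms are $\Ord(k^{12}/E^2)=\Ord(k^6)$.

Only the first term in the $s$ channel remains. According to (\ref{r}) it is of order $k^8$, so none of the other contributions can cancel it. It gives a vertex $-M_{pl}^2\rho_{12}\rho_{34}^*/4P^2A(P)$, and canonical normalisation supplies a factor $(2\mu M_{pl}^2)^{-1/2}$ for each external leg. Using $U=\mu\omega^2$, we find that the complete tree amplitude is
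\be \label{amp}
\M=-\frac{\omega^4(k)}{4M_{pl}^2k^4}\,\frac{P^2}{A(P)}\left[r(\hat n)\,r(\hat n')+\Ord\!\left(\frac{M_*^2}{k^2}\right)\right].
\ee
The factor $P^2/A(P)$ vanishes as $P\to0$, which is why a test at zero total momentum would miss this term.

\subsection{Unitarity and the strong coupling scale}

At fixed $E$ and $\vec P$, a state of two scalars is an even function $f(\hat n)$. The phase space for identical particles is
\be
\frac12\int\frac{d^3\ell}{(2\pi)^3}\frac{2\pi\delta(E-\omega_1-\omega_2)}{4\omega_1\omega_2}=\frac{k^2}{16\pi\omega^2\omega'}\int\frac{d^2\hat n}{4\pi}\left[1+\Ord(k^{-2})\right],
\ee
where $\omega'=d\omega/dk$. In this sector we can write $S=1+2i\,{\sf a}$, where the kernel of ${\sf a}$ with respect to $d^2\hat n/4\pi$ is, to the same accuracy,
\be \label{kernel}
{\sf a}(\hat n',\hat n)=\frac{k^2}{32\pi\omega^2\omega'}\,\M .
\ee
Substituting (\ref{amp}), with $\omega\to\sqrt{\nu/\mu}\,k^3/M_*^2$, gives
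\be \label{a}
{\sf a}(\hat n',\hat n)=-\frac{k^2}{\Lambda^2(P)}\frac{r(\hat n)r(\hat n')}{\langle r^2\rangle}+\Ord\!\left(\frac{M_*^2}{M_{pl}^2}\right),\qquad
\frac{1}{\Lambda^2(P)}=\sqrt{\frac\nu\mu}\,\frac{\langle r^2\rangle}{384\pi M_{pl}^2}\,\frac{P^2}{M_*^2A(P)} .
\ee
The remainder behaves as anticipated in~\cite{blas3}: it is bounded at large $k$, and it is small when $M_*$ is small. The first term has neither property.

We now choose states for which only wide angles contribute. Divide the sphere into four equal wedges about the axis $\vec P$, and discard all points within an angle $\delta$ of their boundaries. Let $D$ be one pair of opposite wedges and $D'$ the other pair. Both sets are invariant under $\hat n\to-\hat n$. Each carries a fraction $w_\delta/2$ of $\langle r^2\rangle$, where $w_\delta\to1$ as $\delta\to0$. Let $f$ and $f'$ be the normalised restrictions of $r$ to $D$ and $D'$. They are orthogonal, and (\ref{a}) gives
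\be \label{prob}
\langle f'|S|f\rangle=-i\,w_\delta\frac{k^2}{\Lambda^2(P)}+\Ord\!\left(\frac{M_*^2}{M_{pl}^2}\right).
\ee
Unitarity requires the modulus of the left hand side to be at most one, whatever other channels are open. The right hand side grows without bound unless $r\equiv0$. It depends continuously on $E$ and $\vec P$, so the same is true for wave packets that are sufficiently narrow in these variables.

This establishes our main result. \emph{For every stable $z=3$ potential, every value of $M_*/M_{pl}$, and all allowed values of $\lambda$ with at most one exception, wide angle scattering of scalar gravitons violates tree level unitarity at finite momentum.} The exception occurs only if $c_\parallel=0$ and $\mu=-c_\perp$.

When $M_*/M_{pl}\to0$ with the dimensionless couplings fixed, the remainder in (\ref{prob}) disappears and we can locate the violation precisely. The function $P^2/M_*^2A(P)$ is largest at $P^2=M_*^2\sqrt{\al/A_2}$, where it equals $1/(A_1+2\sqrt{\al A_2})$. This is positive because $A$ is. Taking $\delta$ small, the tree level probability exceeds one for $k>\Lambda_N$, where
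\be \label{scale}
\Lambda_N^2=384\pi\sqrt{\frac\mu\nu}\;\frac{A_1+2\sqrt{\al A_2}}{\langle r^2\rangle}\,M_{pl}^2 .
\ee
The scale $M_*$ has cancelled.

The case of phenomenological interest is $\lambda\to1$. Then $\mu\approx2/(\lambda-1)$ dominates over $c_\perp$ and $c_\parallel$, so that $\langle r^2\rangle\approx8\mu^2/15$ and
\be \label{small}
\Lambda_N=\left[180\sqrt2\,\pi\,\frac{A_1+2\sqrt{\al A_2}}{\sqrt\nu}\right]^{1/2}(\lambda-1)^{3/4}M_{pl}\,\big[1+\Ord(\lambda-1)\big].
\ee
The leading term depends only on the quadratic action. For $A_1=\nu=1$ and small $\al$ the prefactor is about $28$, which gives $\Lambda_N\approx4\times10^{14}$ GeV when $\lambda-1=10^{-7}$. Comparing with (\ref{kpscale}), we see that $\Lambda_N/\Lambda_{sc}\sim\al^{1/4}$. For a subluminal scalar and coefficients of order one, a low value of $M_*$ therefore brings the violation of unitarity to a parametrically \emph{lower} momentum.

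\subsection{An example}

It may help to see a case where everything is explicit for all $\lambda$. Take $0<\al\leq1$ and
\be
\V_4=-(D_ia^i)^2,\qquad \V_6=-(D_jD_ia^i)^2+\frac18(D_iR)^2+C_{ij}C^{ij},
\ee
where $C_{ij}$ is the Cotton tensor. With $y=k^2/M_*^2$, the form factors are $A=\al+y+y^2$, $b=1$, $g=1-y^2$ and $\tau=1+y^2$. We have $Ag<2$ for all $y\geq0$, so this is a stable $z=3$ theory with $\nu=1$.

On a scalar wave the Cotton tensor vanishes, $\phi/\psi=\Ord(k^{-4})$ and $R=4k^2\psi$. Only $(D_iR)^2$ contributes to $c_\perp$ and $c_\parallel$, and it gives $\rho_{12}^V=-4k_1^3k_2^3\cos\vartheta/M_*^4$. Since $1+\cos\vartheta\approx\frac12\sin^2\vartheta$ for nearly opposite momenta, we read off $c_\perp=-1$ and $c_\parallel=0$. It follows that
\be
r=\frac{2\lambda}{\lambda-1}\sin^2\theta,\qquad \Lambda_N^2=180\pi\,(1+2\sqrt\al)\,\frac{(3\lambda-1)^{1/2}(\lambda-1)^{3/2}}{\lambda^2}\,M_{pl}^2 .
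\ee
This model has no exceptional value in the range $\lambda>1$.

\section{A decoupling limit with $z=3$ scaling} \label{sec:dec}

So far we have evaluated one term in the amplitude and bounded the others. We will now evaluate all of them in a suitable limit. The limit used in~\cite{kp} will not do, because it discards the mixing with the metric that is needed for $z=3$ scaling, as its authors pointed out. Instead we take
\be \label{limit}
\epsilon\equiv\lambda-1\to0,\qquad M_{pl}\to\infty,
\ee
holding $\epsilon^{3/4}M_{pl}$ and the whole potential fixed. The scalar becomes slow and the metric becomes flat, while the shift remains non-linear. A related slow motion limit has been used for the low energy theory in~\cite{bm}.

We show in Appendix \ref{sec:vertices} that the limiting theory contains the single field $B$, with
\be \label{declag}
\frac{2{\cal L}}{M_{pl}^2}=\frac{Z}{k^2}\left|\del^2\Phi+\frac{1-m}{2}Q\right|^2-\epsilon\,(\del^2B)^2-\frac{|Q|^2}{4k^2A}+\frac{|T_{ij}^{TT}|^2}{k^2\tau}.
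\ee
In each term $k$ is the momentum of the quantity being squared. We have written $B_{ij}=\del_i\del_jB$ and
\be
\Phi=\dot B-\frac12(\del_iB)^2,\qquad Q=B_{ij}B_{ij}-(\del^2B)^2,\qquad T_{ij}=\del_l(B_{ij}\del_lB),\qquad Z=\frac{2k^2}{U},\qquad m=\frac12+\frac bA .
\ee
The Lagrangian stops at quartic order, and the potential enters only through its four form factors. The dispersion relation is $\omega^2=\epsilon k^2/Z$, which grows like $k^6$ as required.

Let all four particles have momenta of the same magnitude $k$, so that $\hat n$ and $\hat n'$ are orthogonal to $\vec P$. The invariants
\be
x_1=P^2,\qquad x_2=|\vec k_1-\vec k_3|^2,\qquad x_3=|\vec k_1-\vec k_4|^2
\ee
add up to $4k^2$, and the angle between $\hat n$ and $\hat n'$ is given by $\cos\Theta=(x_3-x_2)/(x_3+x_2)$. For any value of $k/M_*$, the tree amplitude is
\be \label{full}
\M=\frac{1}{16M_{pl}^2k^4Z^2(k)}\left[\sum_{\rm cyclic}W(x_1;x_2,x_3)-\frac{E^2}{E^2-\omega^2(P)}\frac{P^2F^2}{Z(P)}\right],
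\ee
where
\begin{align}
W(x_1;x_2,x_3)&=x_1\left\{Z\big[m(x_2+x_3)-x_1\big]^2-\frac{(x_2+x_3)^2}{A}+\frac{x_2^2+x_3^2-6x_2x_3}{2\tau}\right\}, \label{W}\\
F&=Z(P)\big[m(P)(x_2+x_3)-P^2\big]+Z(k)\big[(1-m(k))(x_2+x_3)-2k^2\big]. \label{F}
\end{align}
The form factors in $W$ are evaluated at the momentum whose square is its first argument.

At low momenta the form factors are constant, with $Z=2\al/(2-\al)$ and $m=1+1/Z$. Then
\be
W=Zx_1(x_2+x_3-x_1)^2+2x_1(x_2^2+x_3^2)-2x_1^2(x_2+x_3).
\ee
The last two terms cancel in the cyclic sum. They have to, since they would survive in General Relativity, where $B$ is pure gauge. The first term is the quartic vertex of $Z(\del_i\Phi)^2-\epsilon(\del^2B)^2$, which for small $\al$ is the small sound speed theory of~\cite{kp}. As $P\to0$ we obtain
\be
\M=\frac{4k^2\cos^2\Theta}{ZM_{pl}^2},\qquad \langle{\sf a}\rangle=\frac{\sqrt Z\,k^2}{24\pi\epsilon^{3/2}M_{pl}^2}.
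\ee
For small $\al$, this $s$-wave amplitude reaches one at $k=\sqrt{24\pi}\,M_{pl}(\epsilon^3/\al)^{1/4}$. We have recovered the scale (\ref{kpscale}) from an on-shell quantity.

Now take $k\to\infty$ with $P$ fixed. The two crossed terms in the cyclic sum are $\Ord(k^2)$. The exchange term cancels the first term of $W(x_1;x_2,x_3)$ up to $\Ord(1)$. The terms of order $k^4$ that are left give
\be \label{decuv}
\M\to-\frac{P^2}{M_{pl}^2Z^2(k)}\left[\frac{1}{A(P)}-\frac{\cos2\Theta}{2\tau(P)}\right].
\ee
The first term agrees exactly with (\ref{amp}), since $r\to\mu$ for $\theta=\pi/2$ and $1/Z=\mu\omega^2/2k^2$. The second comes from tensor gravitons, which are also instantaneous in the limit (\ref{limit}). At finite $\epsilon$ it is switched off once $E^2\gg P^2\tau(P)$, as one can see from (\ref{exchange}).

This calculation also answers a possible objection. Very energetic particles have strong Newtonian fields, and one might suspect that the growth of the amplitude is a symptom of this. However, the Newtonian potential at a distance $1/M_*$ is of order $\omega M_*/M_{pl}^2$, which vanishes in the limit (\ref{limit}). The growth survives.

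\section{Conclusions} \label{sec:conc}

The strong coupling result of~\cite{kp} applied to Lorentz violation at the Planck scale. We have shown that tree level unitarity fails wherever that scale is placed, except possibly at one value of $\lambda$ for a given potential. The higher derivative terms do control every contribution to the amplitude but one. The exception is the exchange of a lapse with high frequency and low momentum. Lowering $M_*$ weakens the coupling, but it also allows this lapse to be softer, and the two effects cancel in (\ref{scale}).

Our criterion is the one used in~\cite{blas3}, and it goes back to~\cite{clt}. As in~\cite{rs}, we apply it at tree level, where the decay of particles with $z=3$ dispersion does not yet obstruct the definition of the $S$-matrix. Its failure means that the corrections to the tree amplitude cannot be small. It does not show that the theory is inconsistent, and it does not decide whether the divergences can be absorbed into local counterterms~\cite{bellorin,blas5}. The scale $\Lambda_N$ is an upper bound, since another process might fail earlier. It is also a bound on momentum. The corresponding energy, $E_N=2\omega(\Lambda_N)$, grows like $M_*^{-2}$ and can be trans-Planckian, although it is not exponentially large.

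Could the problem be removed by resumming the lapse propagator? We can offer an indication, which is not part of the proof above. Summing a chain of scalar bubbles divides the leading term in (\ref{a}) by a function ${\cal D}(E)$. Unitarity fixes ${\rm Im}\,{\cal D}=(E/E_N)^{2/3}$ at high energy. Suppose that ${\cal D}$ obeys a dispersion relation in $E^2$ with one subtraction, which renormalises $A(P)$. At imaginary frequency we would then have
\be
{\cal D}(i\xi)=1-\frac{\xi^2}{\pi}\int_0^\infty\frac{ds\,(s/E_N^2)^{1/3}}{s(s+\xi^2)}=1-\frac{2}{\sqrt3}\left(\frac{\xi}{E_N}\right)^{2/3}.
\ee
This vanishes at $\xi=(3/4)^{3/4}E_N$. The simplest resummation thus appears to replace the growing amplitude with a tachyonic pole at the same scale.

Finally, there is the tuned case $c_\parallel=0$, $c_\perp=-\mu$, which our argument does not exclude. Near General Relativity it requires a combination of six derivative couplings to be of order $1/(\lambda-1)$ and to cancel the kinetic term exactly. We know of no symmetry that would enforce this. One would also have to examine the lapse sources produced by tensor gravitons, by matter and by states of three or more particles. Whether all of these can be tamed at once is an open question, but any stable $z=3$ theory of the form (\ref{action}) that respects tree level unitarity at all momenta must lie on this tuned surface.

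\appendix

\section{Integrating out the exchanged fields} \label{sec:exchange}

To derive (\ref{exchange}), add the source terms $-\rho\phi-\sigma\psi-j\,\del^2B-j_i^TS_i-\sigma_{ij}^{TT}h_{ij}$ to the right hand side of (\ref{L2}). Eliminating $B$ and $\phi$ replaces the terms that contain them by
\be
\frac{\left[2(3\lambda-1)\dot\psi-j\right]^2}{4(\lambda-1)}-\frac{\left(4bq^2\psi-\rho\right)^2}{4q^2A}.
\ee
After an integration by parts in time, the scalar sector becomes
\be
-\frac{\rho^2}{4q^2A}+\frac{j^2}{4(\lambda-1)}+2\left(\mu\Omega^2-U\right)\psi^2-J\psi ,
\ee
with $J$ as in (\ref{J}). The vector and tensor sectors are $\frac12q^2S_i^2-j_i^TS_i$ and $\frac14(\Omega^2-q^2\tau)h_{ij}^2-\sigma^{TT}_{ij}h_{ij}$. Completing the three squares gives (\ref{exchange}).

As a check, a static mass density $\rho_m$ corresponds to $\rho=2\rho_m/M_{pl}^2$. At small $q$, the first and fourth terms of (\ref{exchange}) add up to $|\rho|^2/[4(2-\al)q^2]$. This gives $G_N^{-1}=8\pi M_{pl}^2(1-\al/2)$, as in~\cite{blas2}.

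\section{The action and vertices in the decoupling limit} \label{sec:vertices}

In the limit (\ref{limit}) we count $\del_t$ and $B$ as order $\epsilon^{1/2}$, and $\phi$, $\psi$, $h_{ij}$ and $S_i$ as order $\epsilon$. A term of order $\epsilon^2$ in the Lagrangian then enters the action with the finite coefficient $\epsilon^{3/2}M_{pl}^2$, and higher orders drop out. In particular, only the quadratic part of the potential survives.

Let $H_{ij}=2\psi\delta_{ij}+h_{ij}$ and $d_t=\del_t-\del_lB\,\del_l$. To the order required,
\be
NK^i{}_j=-B_{ij}-\del_{(i}S_{j)}+\frac12d_tH_{ij}-\frac12\left(B_{il}H_{lj}-H_{il}B_{lj}\right).
\ee
The commutator is antisymmetric and does not contribute. Defining $\Pi_{ij}=B_{ij}-\delta_{ij}\del^2B$, which has zero divergence, the kinetic term becomes
\be
(1-\phi+3\psi)Q+2\Pi_{ij}\del_iS_j+\frac12(\del_iS_j)^2-\Pi_{ij}\,d_tH_{ij}-\epsilon(\del^2B)^2 .
\ee
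The terms $Q$ and $\Pi_{ij}\del_iS_j$ are of lower order than $\epsilon^2$, but both are total derivatives. Hence $S_i$ decouples. Integrating by parts and using $\del_l(\del^2B\,\del_lB)=\frac12\del^2(\del_lB)^2-Q$, we find
\be
\frac{2{\cal L}}{M_{pl}^2}=-\epsilon(\del^2B)^2-\phi Q-\psi\left(4\del^2\Phi+Q\right)-h_{ij}T_{ij}+k^2\left(A\phi^2+4b\phi\psi+2g\psi^2-\frac\tau4h_{ij}^2\right).
\ee
Eliminating $\phi$, $\psi$ and $h_{ij}$ gives (\ref{declag}).

The quadratic part of (\ref{declag}) is $\frac12M_{pl}^2k^2Z(\dot B^2-\omega^2B^2)$. Each external leg therefore carries a factor $(M_{pl}^2k^2Z)^{-1/2}$.

For the quartic vertex, note that $\vec P$, $\vec k_1-\vec k_3$ and $\vec k_1-\vec k_4$ are mutually orthogonal when the four magnitudes are equal. The three channels are then related by permuting the $x_a$. In the first channel $\ell^2=\ell'^2=(x_2+x_3)/4$, and a pair of waves gives
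\be
\del^2\Phi\to\frac{x_1}{4}(x_2+x_3-x_1),\qquad Q\to-\frac{x_1}{2}(x_2+x_3),\qquad T_{ij}^{TT}\to x_1(\ell_i\ell_j)^{TT}.
\ee
The contraction of the two tensors is
\be
(\ell_i\ell_j)^{TT}(\ell'_i\ell'_j)^{TT}=\frac12\ell^4\cos2\Theta=\frac{1}{32}\left(x_2^2+x_3^2-6x_2x_3\right).
\ee
This channel therefore contributes $M_{pl}^2W(x_1;x_2,x_3)/16$ to the vertex, with $W$ as in (\ref{W}).

With all frequencies and momenta incoming, the cubic vertex is
\be
-iM_{pl}^2\sum_{\rm cyclic}\omega_1Z(k_1)\left[(1-m(k_1))\,|\vec k_2\times\vec k_3|^2+k_1^2\;\vec k_2\cdot\vec k_3\right].
\ee
In the $t$ and $u$ channels the internal frequency is zero, while the two external legs have equal momentum magnitudes and opposite frequencies, so the vertex vanishes. In the $s$ channel it equals $-iM_{pl}^2EP^2F/4$, with $F$ as in (\ref{F}). The exchange diagram is minus its squared modulus divided by $M_{pl}^2P^2Z(P)[E^2-\omega^2(P)]$. Adding this to the quartic vertex and including the external factors gives (\ref{full}).

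\end{document}
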